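\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of the escape estimate for\\
dynamic pitchfork bifurcations with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When a parameter is swept at speed $\eps$ through a pitchfork bifurcation,
additive noise of intensity $\sigma$ drives the system away from the unstable
equilibrium within a time of order $\sqrt{\eps|\log\sigma|}$. The
quantitative form of this statement is the main estimate of Berglund and
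Gentz's paper on the dynamic pitchfork bifurcation. We prove it by a single
application of It\^o's formula, which shows that the heat kernel, evaluated
along a rescaled path, is a supermartingale up to the exit time. The bound
obtained has the original exponent and a smaller, explicit prefactor, and it
holds without any relation between $\sigma$ and $\eps$.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
60H10, 37H20 (primary), 60G44, 34E15 (secondary).}

\section{Introduction}

A system whose control parameter varies slowly need not react at once when
its equilibrium loses stability. The standard example is
\begin{equation}
\eps\frac{\mathrm{d}x}{\mathrm{d}t}=f(x,t),\qquad f(x,t)=tx-x^3 .
\end{equation}
While $t<0$, solutions are pushed exponentially close to the origin, and they
need a time of order $1$ to move away again once $t>0$. We refer to
\cite{Benoit} for this \emph{bifurcation delay}. Since it relies on
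exponentially small distances, the delay is very sensitive to noise, and one
is led to the stochastic differential equation (SDE)
\begin{equation}
\label{SDE}
\mathrm{d}x_t=\frac1\eps f(x_t,t)\dd t+\frac{\sigma}{\sqrt\eps}\dd W_t,
\qquad x_{t_0}=x_0 .
\end{equation}

Jansons and Lythe \cite{JL} calculated the statistics of the last zero of
$x_t$. A rigorous description of the sample paths, for a general symmetric
pitchfork bifurcation, is due to Berglund and Gentz \cite{BG}. The result
which they single out as their most important bounds the probability that a
path is still in a neighbourhood $\cD$ of the unstable branch at time $t$.
The width of $\cD$ is of order $\sqrt t$, so the nonlinear part of $f$ is not
a small perturbation there. This escape estimate is our subject. The
concentration estimates of \cite{BG}, which describe the paths before and
after the escape, are independent of it and are not discussed here.

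The proof in \cite[Section~4.3]{BG} compares $x_t$ with the solution of a
linear SDE driven by the same noise. This comparison breaks down when the
path crosses zero, and most of the work goes into handling such crossings.
The exit from a narrow strip is estimated through a partition of the time
interval, the density of the time of return to zero is bounded, and the two
estimates are combined in an integral inequality, which is solved by
iteration.

Later treatments include the monograph \cite{BGbook}, which separates a
diffusion-dominated from a drift-dominated stage of escape, and related
estimates for canards \cite[Theorem~6.4]{BGK} and for stochastic PDEs
\cite{BN}. For autonomous equations, Bakhtin and Pajor-Gyulai \cite{BPG} gave
an elementary proof of the exact small-noise asymptotics of the tail of the
exit time, again using two stages and an iteration. We know of no earlier
proof of the estimate of \cite{BG} which avoids such a decomposition.

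In the present note we follow an even function of $x_t$ which decreases in
$|x_t|$. Extra outward drift lowers such a function on either side of the
origin, so zeros of the path play no role. The results are as follows.
\begin{itemize}
\item If the drift in a strip is at least as repelling as a given linear
drift, the probability of staying in the strip is at most $\sqrt\e$ times the
ratio of its final half-width to the standard deviation of the linear process
(Theorem~\ref{t_strip}).
\item The escape estimate of \cite{BG} is a special case. Two factors
disappear from its prefactor, and its hypothesis on $\sigma$ is not needed
(Theorem~\ref{t_escape}).
\end{itemize}

The tools are classical. Bounding probabilities by supermartingales is the
method of stochastic Lyapunov functions \cite{Kushner,Khas}, and solutions of
the backward heat equation were applied to boundary crossings by Robbins and
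Siegmund \cite{RS}. The principle that more outward drift makes the modulus
of a diffusion larger is familiar from the comparison theorems of Ikeda and
Watanabe \cite{IW}, although we do not use these theorems. The drift
inequality \eqref{drift} and the variance bound \eqref{var} below are taken
from \cite{BG}, and both are reproved. Our contribution is the observation
that, with the right test function, these two facts suffice.

Section~\ref{sec_results} contains the statements and compares them with
\cite{BG}. Theorem~\ref{t_strip} is proved in Section~\ref{sec_strip}, and
Theorem~\ref{t_escape} is deduced from it in Section~\ref{sec_pitchfork}.

\section{Statement of results}
\label{sec_results}

\subsection{Preliminaries}

Throughout, $\eps,\sigma>0$ and $W$ is a standard Brownian motion. The drift
$f$ satisfies local Lipschitz and growth conditions ensuring that \eqref{SDE}
has a unique continuous strong solution on $[t_0,T]$. We write
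$\Prob^{t_0,x_0}$ for its law and $\E^{t_0,x_0}$ for the corresponding
expectation. We take $x_0$ deterministic. Our bounds are uniform in $x_0$, so
they extend by conditioning to random initial values independent of $W$.

For a space--time strip $\cS$ containing $(x_0,t_0)$, the first exit time is
\begin{equation}
\tau_\cS=\inf\{s\in[t_0,T]\colon (x_s,s)\notin\cS\},
\qquad \inf\emptyset=\infty .
\end{equation}
All our strips have continuous boundaries, so $\tau_\cS$ is a stopping time.

\subsection{Repelling strips}

Let $r\colon[t_0,T]\to(0,\infty)$ and $b\colon[t_0,T]\to\R$ be continuous,
and set
\begin{equation}
\cS=\{(x,s)\in\R\times[t_0,T]\colon |x|<r(s)\}.
\end{equation}
For $t_0\le s\le t\le T$, define
\begin{equation}
\label{defv}
\beta(t,s)=\int_s^t b(u)\dd u,\qquad
v(t,s)=\frac{\sigma^2}{\eps}\int_s^t\e^{2\beta(t,u)/\eps}\dd u .
\end{equation}
If the drift were exactly $b(s)x$, then $x_t$ would be Gaussian with variance
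$v(t,t_0)$, and the probability of $|x_t|\le r(t)$ would be at most
$\sqrt{2/\pi}\;r(t)/\sqrt{v(t,t_0)}$. Up to the constant, a one-sided
condition on the drift gives the same bound for the probability of staying
in~$\cS$.

\begin{theorem}[Escape from a repelling strip]
\label{t_strip}
Assume that
\begin{equation}
\label{repel}
xf(x,s)\ge b(s)x^2\qquad\text{for all $(x,s)\in\cS$.}
\end{equation}
Then, for $|x_0|<r(t_0)$ and $t_0\le t\le T$,
\begin{equation}
\label{strip}
\Prob^{t_0,x_0}\{\tau_\cS\ge t\}
\le\frac{\sqrt\e\;r(t)}{\sqrt{r(t)^2+v(t,t_0)}} .
\end{equation}
\end{theorem}

The proof, in Section~\ref{sec_strip}, uses only It\^o's formula and the fact
that a stochastic integral with bounded integrand has mean zero.

\subsection{Pitchfork bifurcation}

We adopt the setting of \cite[Section~2.3]{BG}. In a neighbourhood of
$(0,0)$,
\begin{itemize}
\item $f$ is of class $C^3$ and odd in $x$;
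\item $f$ has a supercritical pitchfork bifurcation, normalized so that
\begin{equation}
\label{pitch}
\partial_xf(0,0)=0,\qquad \partial_{tx}f(0,0)=1,\qquad
\partial_{xxx}f(0,0)=-6 .
\end{equation}
\end{itemize}
Let $\pm x^\star(t)$ denote the bifurcating equilibria
\cite[Section~3.4]{GH}. Thus, for small $t>0$, the function $x^\star$ is
continuous and positive, $f(x^\star(t),t)=0$, and $x^\star(t)/\sqrt t\to1$ as
$t\to0$. We write
\begin{equation}
a(t)=\partial_xf(0,t),\qquad \alpha(t,s)=\int_s^t a(u)\dd u .
\end{equation}
For a fixed $\lambda\in(0,1)$, put $\tilde x(t)=\sqrt\lambda\,x^\star(t)$ and
\begin{equation}
\cD=\{(x,t)\colon \sqrt\eps\le t\le T,\ |x|<\tilde x(t)\}.
\end{equation}
As in \cite{BG}, the time $T$ is small, depending only on $f$ and $\lambda$.
We check in Lemma~\ref{l_drift} that $a$ is then positive and increasing on
$(0,T]$, and that
\begin{equation}
\label{drift}
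xf(x,t)\ge\kappa a(t)x^2\qquad\text{for all $(x,t)\in\cD$,}
\end{equation}
with a constant $\kappa=1-\lambda-o_T(1)\in(0,1)$. Here $o_T(1)$ is
independent of $\eps$ and $\sigma$ and tends to $0$ with $T$. The next
theorem holds for this $\kappa$, and for any other $\kappa\in(0,1]$
satisfying \eqref{drift}.

\begin{theorem}[Escape from $\cD$]
\label{t_escape}
Let $(x_0,t_0)\in\cD$. Then, for every $\sigma>0$ and $t_0<t\le T$,
\begin{equation}
\label{escape}
\Prob^{t_0,x_0}\{\tau_\cD\ge t\}
\le\sqrt{2\e\kappa}\;\frac{\tilde x(t)\sqrt{a(t)}}{\sigma}\,
\frac{\e^{-\kappa\alpha(t,t_0)/\eps}}
{\sqrt{1-\e^{-2\kappa\alpha(t,t_0)/\eps}}} .
\end{equation}
\end{theorem}

\subsection{Discussion}

The theorem entitled ``Escape from $\cD$'' in \cite[Section~2.3]{BG} concerns
$\lambda\in(\frac13,\frac12)$ and small noise satisfying
$\sigma|\log\sigma|^{3/2}=O(\sqrt\eps)$. It asserts that, for a numerical
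constant $C_0$,
\begin{equation}
\label{original}
\Prob^{t_0,x_0}\{\tau_\cD\ge t\}
\le C_0\,\tilde x(t)\sqrt{a(t)}\,\frac{|\log\sigma|}{\sigma}
\Bigl(1+\frac{\alpha(t,t_0)}{\eps}\Bigr)
\frac{\e^{-\kappa\alpha(t,t_0)/\eps}}
{\sqrt{1-\e^{-2\kappa\alpha(t,t_0)/\eps}}} .
\end{equation}
For $t=t_0$ the right-hand side is infinite. For $t>t_0$ and any
$\sigma\le1/\e$, both $|\log\sigma|$ and $1+\alpha(t,t_0)/\eps$ are at least
$1$. Hence \eqref{escape} implies \eqref{original}, with the same $\kappa$
and with
\begin{equation}
C_0=\sqrt{2\e}.
\end{equation}
(Smallness of $\sigma$ is implicit in \eqref{original}, whose right-hand side
vanishes at $\sigma=1$.)

The upper bound on the bifurcation delay can be read off directly. Given
$q\in(0,1)$, the right-hand side of \eqref{escape} is at most $q$ as soon as
\begin{equation}
\alpha(t,t_0)\ge\frac{\eps}{2\kappa}
\log\Bigl(1+\frac{2\e\kappa\,\tilde x(t)^2a(t)}{q^2\sigma^2}\Bigr).
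\end{equation}
Now $\alpha(t,t_0)$ is comparable to $t^2-t_0^2$, and $\tilde x^2a$ is
bounded. For $t_0=\sqrt\eps$, fixed $q$ and small $\sigma$, the condition is
therefore met at a time $O(\sqrt{\eps|\log\sigma|}\,)$, provided this time
does not exceed~$T$.

Finally, Theorem~\ref{t_strip} is sharp up to its constant. Take
$f(x,s)=b(s)x$ and $x_0=0$, fix $t>t_0$ and $\rho>0$, and let
$r(s)=\rho+n|t-s|$. As $n\to\infty$, the left-hand side of \eqref{strip}
tends to the Gaussian probability of $|x_t|\le\rho$. Letting $\rho\to0$ shows
that $\sqrt\e$ cannot be replaced by a number smaller than $\sqrt{2/\pi}$. We
make no such claim for the rate $\kappa$ in Theorem~\ref{t_escape}, which is
that of \cite{BG}.

\section{The motion in a repelling strip}
\label{sec_strip}

We remove the linear part of the drift by rescaling the path, and insert the
result into the heat kernel. The variance parameter of the kernel is
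$r(t)^2$ plus the variance still to be produced by the noise before time $t$.

\begin{proof}[Proof of Theorem~\ref{t_strip}]
Fix $t$, and let $\tau=\min\{\tau_\cS,t\}$.
\begin{enumerate}
\item For $s\in[t_0,t]$, set
\begin{equation}
y_s=\e^{\beta(t,s)/\eps}x_s,\qquad V_s=r(t)^2+v(t,s).
\end{equation}
Since $\partial_s\beta(t,s)=-b(s)$, we have
\begin{equation}
\mathrm{d}y_s=m_s\dd s+\frac{\sigma}{\sqrt\eps}\,\e^{\beta(t,s)/\eps}\dd W_s,
\qquad
m_s=\frac{\e^{\beta(t,s)/\eps}}{\eps}\bigl[f(x_s,s)-b(s)x_s\bigr].
\end{equation}
By \eqref{defv}, the quadratic variation of $y$ satisfies
$\mathrm{d}\langle y\rangle_s=-\mathrm{d}V_s$. By \eqref{repel},
$y_sm_s\ge0$ for $s<\tau$.

\item The function $p(y,V)=V^{-1/2}\e^{-y^2/(2V)}$ satisfies
$\partial_Vp=\frac12\partial_{yy}p$ and $\partial_yp=-yp/V$. In It\^o's
formula for $Z_s=p(y_s,V_s)$, the terms $\partial_Vp\dd V_s$ and
$\frac12\partial_{yy}p\dd\langle y\rangle_s$ therefore cancel, leaving
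\begin{equation}
\mathrm{d}Z_s=-\frac{y_sm_s}{V_s}\,Z_s\dd s
-\frac{y_sZ_s}{V_s}\,\frac{\sigma}{\sqrt\eps}\,
\e^{\beta(t,s)/\eps}\dd W_s .
\end{equation}
The drift is nonpositive for $s<\tau$. The coefficient of $\mathrm{d}W_s$ is
bounded, because $|y_s|Z_s\le\sup_{z\ge0}z\e^{-z^2/2}\le1$ and
$V_s\ge r(t)^2$. Integrating up to $\tau$ and taking expectations, we get
\begin{equation}
\label{super}
\E^{t_0,x_0}\{Z_\tau\}\le Z_{t_0}\le\frac1{\sqrt{r(t)^2+v(t,t_0)}} .
\end{equation}

\item On the event $\{\tau_\cS\ge t\}$ we have $\tau=t$, $V_\tau=r(t)^2$ and,
by continuity, $|y_\tau|=|x_t|\le r(t)$. Thus $Z_\tau\ge1/(\sqrt\e\,r(t))$ on
this event. Since $Z_\tau$ is always positive,
\begin{equation}
\Prob^{t_0,x_0}\{\tau_\cS\ge t\}\le\sqrt\e\;r(t)\,\E^{t_0,x_0}\{Z_\tau\},
\end{equation}
and \eqref{strip} follows from \eqref{super}.\qedhere
\end{enumerate}
\end{proof}

\section{Pitchfork bifurcation}
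\label{sec_pitchfork}

\subsection{Preliminaries}

We first verify the two deterministic facts announced before
Theorem~\ref{t_escape}.

\begin{lemma}
\label{l_drift}
For sufficiently small $T$, the function $a$ is positive and increasing on
$(0,T]$, and \eqref{drift} holds with a constant
$\kappa=1-\lambda-o_T(1)\in(0,1)$.
\end{lemma}

\begin{proof}
The first claim holds because $a$ is $C^1$, with $a(0)=0$ and $a'(0)=1$. For
the second, let $\delta$ be the supremum of $|1+\frac16\partial_{xxx}f(x,t)|$
over $0<t\le T$ and $|x|\le x^\star(t)$. By \eqref{pitch}, $\delta\to0$ as
$T\to0$, so we may assume $\delta<1$. Since $f$ is odd,
$f(0,t)=\partial_{xx}f(0,t)=0$, and Taylor's formula gives
\begin{equation}
a(t)-(1+\delta)x^2\le\frac{f(x,t)}{x}\le a(t)-(1-\delta)x^2
\qquad\text{for $0<|x|\le x^\star(t)$.}
\end{equation}
At $x=x^\star(t)$, the upper bound yields $x^\star(t)^2\le a(t)/(1-\delta)$.
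For $x^2<\lambda x^\star(t)^2$, the lower bound then yields \eqref{drift}
with $\kappa=1-\lambda(1+\delta)/(1-\delta)$, which lies in $(0,1)$ for small
$T$.
\end{proof}

\subsection{Escape from the origin}

\begin{proof}[Proof of Theorem~\ref{t_escape}]
By \eqref{drift}, Theorem~\ref{t_strip} applies with $r=\tilde x$ and
$b=\kappa a$, and for this choice $\tau_\cS=\tau_\cD$. Since
$0<a(u)\le a(t)$ for $t_0\le u\le t$,
\begin{equation}
\label{var}
v(t,t_0)\ge\frac{\sigma^2}{\eps}\int_{t_0}^t\frac{a(u)}{a(t)}\,
\e^{2\kappa\alpha(t,u)/\eps}\dd u
=\frac{\sigma^2}{2\kappa a(t)}\bigl(\e^{2\kappa\alpha(t,t_0)/\eps}-1\bigr).
\end{equation}
Therefore
\begin{equation}
\Prob^{t_0,x_0}\{\tau_\cD\ge t\}
\le\frac{\sqrt\e\;\tilde x(t)}{\sqrt{v(t,t_0)}}
\le\frac{\sqrt{2\e\kappa}\;\tilde x(t)\sqrt{a(t)}}
{\sigma\sqrt{\e^{2\kappa\alpha(t,t_0)/\eps}-1}},
\end{equation}
which is \eqref{escape}.
\end{proof}

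\begin{thebibliography}{99}
\small

\bibitem{BPG}
Y.~Bakhtin and Zs.~Pajor-Gyulai,
\emph{Tails of exit times from unstable equilibria on the line},
arXiv:1810.05341 (2018).

\bibitem{Benoit}
E.~Beno\^{\i}t (ed.), \emph{Dynamic Bifurcations},
Lecture Notes in Mathematics 1493, Springer, 1991.

\bibitem{BG}
N.~Berglund and B.~Gentz,
\emph{Pathwise description of dynamic pitchfork bifurcations with additive
noise}, Probab. Theory Related Fields \textbf{122} (2002), 341--388.
Section numbers refer to arXiv:math/0008208.

\bibitem{BGbook}
N.~Berglund and B.~Gentz,
\emph{Noise-Induced Phenomena in Slow--Fast Dynamical Systems: A Sample-Paths
Approach}, Springer, 2006.

\bibitem{BGK}
N.~Berglund, B.~Gentz and C.~Kuehn,
\emph{Hunting French ducks in a noisy environment},
arXiv:1011.3193 (2010).

\bibitem{BN}
N.~Berglund and R.~Nader,
\emph{Concentration estimates for slowly time-dependent singular SPDEs on the
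two-dimensional torus}, arXiv:2209.15357 (2022).

\bibitem{GH}
J.~Guckenheimer and P.~Holmes,
\emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector
Fields}, Springer, 1983.

\bibitem{IW}
N.~Ikeda and S.~Watanabe,
\emph{A comparison theorem for solutions of stochastic differential equations
and its applications}, Osaka J. Math. \textbf{14} (1977), 619--633.

\bibitem{JL}
K.\,M.~Jansons and G.\,D.~Lythe,
\emph{Stochastic calculus: application to dynamic bifurcations and threshold
crossings}, J. Statist. Phys. \textbf{90} (1998), 227--251.

\bibitem{Khas}
R.~Khasminskii, \emph{Stochastic Stability of Differential Equations},
2nd ed., Springer, 2012.

\bibitem{Kushner}
H.\,J.~Kushner, \emph{Stochastic Stability and Control},
Academic Press, 1967.

\bibitem{RS}
H.~Robbins and D.~Siegmund,
\emph{Boundary crossing probabilities for the Wiener process and sample
sums}, Ann. Math. Statist. \textbf{41} (1970), 1410--1429.

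\end{thebibliography}

\end{document}
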